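\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\epsilon}
\newcommand{\tm}{\tilde{\mathcal M}}
\newcommand{\ce}{\operatorname{ce}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sG}{\mathsf G}

\begin{document}

\title{Indifference Prices and Optimal Quantities for General Utilities: Large Deviations Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a claim $B_n=D_n+Y_n$ in a sequence of semi-complete markets, where $D_n$ is replicable and the unhedgeable part $Y_n$ vanishes. For exponential utility, and under a large deviations principle, Robertson and Spiliopoulos found the limiting indifference price outside an interval of position sizes, and the order of magnitude of the optimal purchase quantity. We give two-sided asymptotic formulas for both which hold for general utilities on the real line and need no large deviations principle. When such a principle holds, they settle the missing interval and give the growth constant of the optimal quantity. This constant involves both tails of the utility. An investor whose risk aversion tends to $a$ for large losses and to $b\in(0,a]$ for large gains prices like an exponential investor with risk aversion $a$, but for Gaussian hedging errors she buys like one with risk aversion $(a+b)/2$.
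\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine what a large position in an almost replicable claim is worth to an investor with a general utility function, and how large a position she chooses. We work in the semi-complete markets of Becherer \cite{Be}. In the $n^{th}$ market the claim is $B_n=D_n+Y_n$, where $D_n$ can be replicated at cost $d^n$, while $Y_n$ is independent of the traded assets and vanishes as $n\to\infty$. We write $p^n(q)$ for the average bid indifference price \cite{HN} of $q$ units. We write $\hat q_n$ for an optimal quantity \cite{IJS} to buy at a quoted price that stays away from $d^n$.

The link between these objects and large deviations is due to Robertson and Spiliopoulos \cite{RS}. They take an exponential investor with risk aversion $a$. They assume that $Y_n$ satisfies a large deviations principle (LDP) with scaling $r_n$ and rate function $I$, together with an exponential moment bound. If $aq_n/r_n\to\ell>0$, then by \cite[Proposition 4.5]{RS}
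\begin{equation}\label{eq:RS}
p^n(q_n)-d^n\longrightarrow\inf_{y\in\R}\big(y+I(y)/\ell\big)
\end{equation}
for $\ell$ below one threshold, and the limit is $-\infty$ for $\ell$ above a second one. The interval between the thresholds, which can be a half-line, is left open. By \cite[Proposition 4.8]{RS}, $|\hat q_n|$ is of order $r_n$.

Two works go further, both in general semi-martingale markets. Robertson \cite{R} shows, for uniformly bounded claims, that utilities with the same exponential decay at $-\infty$ have the same limiting prices, and gives a related comparison for power decay. Anthropelos, Robertson and Spiliopoulos \cite{ARS} assume that scaled exponential prices converge. They deduce that $|\hat q_n|$ is of order $r_n$, also for a class of utilities with exponential decay. For exponential utility they obtain convergence of $\hat q_n/r_n$ under a strict concavity hypothesis \cite[Corollary 4.6]{ARS}. These results suggest that a large investor may behave as if her utility were exponential. We show that for quantities this is false in general, and we find what replaces it.

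Our main results, Theorems \ref{thm:price} and \ref{thm:quant}, locate $p^n(q_n)$ and $\hat q_n$ in terms of the utility $U$ and the distribution function of $Y_n$. They use no LDP and no particular form of the tails of $U$, and the first holds for every sequence $q_n\to\infty$. Under an LDP they have the following consequences.

\begin{enumerate}[(1)]
\item If $\log U'(-z)$ varies regularly with index $\rho>0$, positions live on the scale $s_n$ defined by $U'(-s_n)=e^{r_n}$. When $q_n/s_n\to\ell$, formula \eqref{eq:RS} holds with $I^{1/\rho}$ in place of $I$ up to a single explicit threshold, beyond which the limit is $-\infty$ (Theorem \ref{thm:ldp-price}). For exponential utility this closes the gap in \cite{RS}.
\item If gains also have such a tail, the limit of $\hat q_n/s_n$ solves an equation that balances the two tails (Theorem \ref{thm:ldp-quant}). Apart from one family of utilities, the solution is unique for almost every quoted price, whatever the rate function (Proposition \ref{prop:unique}). When the solutions form an interval, that interval cannot be reduced (Proposition \ref{prop:sharp}).
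\item For power tails, optimal quantities are exponentially large in $r_n$, and we compute the exponent (Theorem \ref{thm:power}).
\end{enumerate}

For example, let $Y_n\sim N(0,1/r_n)$ and let the claim be offered at $d^n-c$ with $c>0$. Suppose absolute risk aversion tends to $a$ at $-\infty$ and to $b>0$ at $+\infty$. Limiting prices do not involve $b$, and yet
\[
\frac{\hat q_n}{r_n}\longrightarrow\frac{2c}{a+b}\qquad\text{if } b\le a.
\]
If $b>a$, the limit depends on the initial capital and can be any number in $(c/b,c/a)$. The gain tail enters because an investor who buys at a discount is almost sure to become very rich. She weighs rare losses against the marginal utility of that large gain.

One would like the growth constant of $\hat q_n$ to be independent of the traded assets for every utility, and to be computable from exponential prices in every incomplete market. Both statements are false (Sections \ref{ss:leverage} and \ref{s:general}). What does hold in general markets is that an investor with $a=b$ buys like an exponential investor (Theorem \ref{thm:general}), and the condition $a=b$ is necessary.

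Several related ideas appear in settings without trading. The role of utility tails in the evaluation of large compounds of gambles is studied in \cite{He,Ro}. Kupper and Zapata \cite{KZ} prove a Laplace principle for asymptotic shortfall risk, which is close in spirit to our price formulas. The functional in Theorem \ref{thm:price} has the form of the risk measures of \cite{BBM}. To control trading we use the familiar device of revealing $Y_n$ to the investor in advance.

Section \ref{s:setup} sets up the model, and Section \ref{s:main} proves the two general theorems. Section \ref{s:ldp} evaluates them under an LDP. Section \ref{s:examples} contains examples, and Section \ref{s:general} treats markets that are not semi-complete. The remaining proofs are in the appendices.

\section{The Semi-Complete Framework for a General Utility}\label{s:setup}

The statements of this section are proved in Appendix \ref{app:A}. Throughout, $K$ denotes a finite constant, independent of $n$, whose value may change. We drop the index $n$ from probabilities and expectations. The markets are those of \cite[Section 2]{RS}, with horizon $T$ and zero interest rate.

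\begin{assumption}\label{ass:market}
For each $n$ the filtration is $\mathbb G^n\vee\mathbb H^n$, where $\mathbb G^n$ and $\mathbb H^n$ are independent and satisfy the usual conditions. The assets $S^n$ form a locally bounded $\mathbb G^n$-semi-martingale. On $\mathcal G^n_T$ there is a unique equivalent local martingale measure $\QQ^n_0$, and its density $Z_n$ satisfies $E[Z_n\log Z_n]<\infty$. Every claim in $L^1(\mathcal G^n_T,\QQ^n_0)$ is replicated by a wealth process that is a $\QQ_0^n$-martingale. Finally, $B_n=D_n+Y_n$, where $D_n\in L^{1+\eps}(\mathcal G^n_T,\QQ^n_0)$ for some $\eps>0$ and $Y_n$ is $\mathcal H^n_T$-measurable.
\end{assumption}

Set $d^n=E[Z_nD_n]$ and $F_n(y)=\PP[Y_n\le y]$.

\subsection{Optimal Investment Problem}

A \emph{utility} is a strictly concave $U\in C^1(\R)$ with $U'(-\infty)=\infty$ and $U'(\infty)=0$. Given an initial capital $x$, we replace $U$ by $(U(x+\cdot)-U(x))/U'(x)$. We may therefore assume
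\[
x=0,\qquad U(0)=0,\qquad U'(0)=1.
\]
Define the increasing functions $\Psi$ on $[0,\infty]$ and $\Theta$ on $[-\infty,\infty]$ by
\[
U(-\Psi(v))=-v,\qquad U'(-\Theta(s))=e^s.
\]
The conjugate $V(\eta)=\sup_z(U(z)-\eta z)$ satisfies $V\ge V(1)=0$ and $V'(\eta)=\Theta(\log\eta)$. We say that $U$ has \emph{exponential tails $(a,b)$}, where $a>0$ and $b\ge0$, if $-z^{-1}\log U'(z)$ tends to $a$ at $-\infty$ and to $b$ at $+\infty$.

\begin{assumption}\label{ass:Y}
For all $n$ and $t>0$, $E[U(-t|Y_n|)]>-\infty$. For all $k\ge1$, $E[|Y_n|^k]\to0$.
\end{assumption}

For exponential utility this follows from \cite[Assumptions 4.1 and 4.3]{RS}. Indeed, under those assumptions $Y_n\to0$ in probability, and $E[e^{\delta|Y_n|}]$ is bounded for some $\delta>0$ by Jensen's inequality.

Let $\tm^n$ be the set of equivalent local martingale measures, for the full filtration, with finite relative entropy. As in \cite{RS}, the class $\mathcal A^n$ consists of the predictable, $S^n$-integrable $\Delta$ such that $\Delta\cdot S^n$ is a super-martingale under every $\QQ\in\tm^n$. The value function is
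\[
u^n(z,q)=\sup_{\Delta\in\mathcal A^n}E\big[U(z+(\Delta\cdot S^n)_T+qB_n)\big].
\]
For a general utility the gains from trading no longer factor out of $u^n$, and as in \cite{R} they must be controlled uniformly in $n$. Put
\[
\bar V(\eta)=\sup_nE[V(\eta Z_n)],\qquad \bar u(z)=\inf_{\eta>0}\big(\bar V(\eta)+\eta z\big).
\]
The concave, non-decreasing function $\bar u$ is the usual dual bound for the utility attainable from capital $z$ without the claim.

\begin{assumption}\label{ass:gain}
\begin{enumerate}[(i)]
\item $\bar V(\eta)<\infty$ for all $\eta>0$.
\item $\limsup_{z\to\infty}\bar u(z)/U(z)<\infty$.
\item $\liminf_{z\to\infty}\bar u(-\lambda z)/U(-z)>0$ for all $\lambda>1$.
\end{enumerate}
\end{assumption}

Assumptions \ref{ass:market}--\ref{ass:gain} are in force until Section \ref{s:general}. Proposition \ref{prop:suff} gives simple conditions for the last one.

\subsection{Indifference Prices and Optimal Quantities}

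For $q\neq0$, the price $p^n(q)$ is defined by $u^n(-qp^n(q),q)=u^n(0,0)$. An \emph{optimal quantity} at the quoted price $\tilde p^n$ is a maximizer $\hat q_n$ of
\[
f_n(q)=u^n(-q\tilde p^n,q).
\]
In accordance with \cite[Lemma 2.9]{RS}, we call $\tilde p^n$ arbitrage free if $\operatorname{ess\,inf}Y_n<\tilde p^n-d^n<\operatorname{ess\,sup}Y_n$.

\begin{lemma}\label{lem:basic}
We have $U\le\bar u<U(\infty)$, and for all $z,q\in\R$
\begin{equation}\label{eq:sandwich}
E[U(z+qY_n)]\le u^n(z-qd^n,q)\le E[\bar u(z+qY_n)].
\end{equation}
The price $p^n$ is well defined, continuous and non-increasing on $\R\setminus\{0\}$. The function $f_n$ is concave, and it has a maximizer if $\tilde p^n$ is arbitrage free.
\end{lemma}

Let $\ce=U^{-1}\circ\bar u$. The constants
\[
C_+=\limsup_{z\to\infty}\frac{\ce(z)}{z}\ge1,\qquad C_-=\limsup_{z\to-\infty}\frac{z}{\ce(z)}\ge1
\]
measure how far trading can magnify a large gain or reduce a large loss. By concavity $\bar u(-2tz)\le t\bar u(-2z)$ for $t\ge1$, so Assumption \ref{ass:gain}(iii) implies $C_-<\infty$.

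Recall from \cite{S} that $U$ has \emph{reasonable asymptotic elasticity} if $zU'(z)/U(z)$ has upper limit less than $1$ at $+\infty$ and lower limit greater than $1$ at $-\infty$.

\begin{proposition}\label{prop:suff}
Assumption \ref{ass:gain} holds in each of the following cases.
\begin{enumerate}[(a)]
\item $U$ is arbitrary and $Z_n\equiv1$. Here $C_\pm=1$.
\item $U$ has exponential tails with $b>0$, and $\sup_nE[Z_n\log Z_n]<\infty$. Here $C_\pm=1$.
\item $U$ has reasonable asymptotic elasticity, and $\sup_nE[Z_n^k]<\infty$ for all $k\in\R$.
\end{enumerate}
In case (c), if $\Theta(s+1)/\Theta(s)$ stays away from $0$ and $\infty$ for $|s|\ge2$, then $C_+<\infty$. If moreover this ratio tends to $1$ as $s\to+\infty$, respectively as $s\to-\infty$, then $C_-=1$, respectively $C_+=1$.
\end{proposition}

The moment condition in (c) holds in the large market of \cite[Section 3]{RS}, where $\log Z_n$ is Gaussian with bounded variance. For smooth $U$, the quantity $|\Theta/\Theta'|$ is the relative risk aversion $|zU''(z)/U'(z)|$ at $z=-\Theta$. Thus in case (c), $C_+<\infty$ if relative risk aversion is bounded away from zero for large $|z|$, and $C_\pm=1$ if it tends to infinity as $|z|\to\infty$.

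\begin{remark}\label{rem:exp}
For exponential utility, prices relative to $d^n$ and optimal quantities depend only on the law of $Y_n$ and on $\tilde p^n-d^n$ \cite[Propositions 2.8 and 2.10]{RS}. They are the same as in a market with $Z_n\equiv1$. For this utility, therefore, all results of Sections \ref{s:main} and \ref{s:ldp} hold with $C_\pm=1$ and without Assumption \ref{ass:gain}.
\end{remark}

\section{Limiting Prices and Optimal Quantities Without an LDP}\label{s:main}

We treat long positions and quoted prices below $d^n$. The opposite cases follow on replacing $B_n$ by $-B_n$. Since $\PP[F_n(Y_n)\le t]\le t$, H\"older's inequality and Assumption \ref{ass:Y} show that
\begin{equation}\label{eq:UI}
\big\{(1+|Y_n|)F_n(Y_n)^{-\mu}\big\}_n\ \text{ is uniformly integrable for each }\mu\in(0,1).
\end{equation}
This fact takes the place of Varadhan's lemma.

\subsection{Large Claim Analysis}

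For $\lambda,q>0$ define
\[
\pi^\lambda_n(q)=\inf_{y\in\R}\Big(y+\frac{\lambda}{q}\,\Psi\big(U(q)F_n(y)^{-\lambda}\big)\Big).
\]
Thus $\pi_n^1(q)$ is the largest $p$ for which no single level of loss, weighted by its probability, outweighs $U(q)$: that is, $|U(q(y-p))|F_n(y)\le U(q)$ for all $y<p$. Up to an arbitrarily small change of $\lambda$, this is the indifference price of $Y_n$.

\begin{theorem}\label{thm:price}
For every sequence $q_n\to\infty$ and all $0<\mu<1<\lambda$,
\[
\liminf_{n\to\infty}\pi_n^\mu(q_n)\le\liminf_{n\to\infty}\big(p^n(q_n)-d^n\big)\le\limsup_{n\to\infty}\big(p^n(q_n)-d^n\big)\le\limsup_{n\to\infty}\pi_n^\lambda(q_n).
\]
\end{theorem}

\begin{proof}
Note that $\Psi(v)\le v$, that $U(q)/q\to0$ as $q\to\infty$, and that $0\le u^n(0,0)\le\bar u(0)$.

(Lower bound) Let $\delta\in(0,1)$ and $p+2\delta<\liminf\pi_n^\mu(q_n)$. Put
\[
T_n=\frac1{q_n}\Psi\big(U(q_n)F_n(Y_n)^{-\mu}\big)\le\frac{U(q_n)}{q_n}F_n(Y_n)^{-\mu}.
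\]
Then $T_n\to0$ in probability, and $Y_n-p\ge2\delta-T_n$ for large $n$. Hence
\[
E[U(q_n(Y_n-p))]\ge U(\delta q_n)\,\PP[T_n\le\delta]-U(q_n)\,E\big[F_n(Y_n)^{-\mu};T_n>\delta\big].
\]
By \eqref{eq:UI} and $U(q_n)\le U(\delta q_n)/\delta$, the right side is $(1-o(1))U(\delta q_n)$. This tends to $U(\infty)>\bar u(0)$. So \eqref{eq:sandwich} gives $p^n(q_n)-d^n>p$ for large $n$.

(Upper bound) Let $\delta>0$ and $p-\delta>\limsup\pi_n^\lambda(q_n)$. For large $n$ there is a $y_n$ with $F_n(y_n)>0$ and
\[
z_n:=\frac{q_n(p-y_n)}{\lambda}\ge\frac{\delta q_n}{\lambda}+\Psi\big(U(q_n)F_n(y_n)^{-\lambda}\big).
\]
Then $|U(-z_n)|$ is at least $\delta q_n/\lambda$, and also at least $U(q_n)F_n(y_n)^{-\lambda}$. The geometric mean of these bounds, with weights $1-1/\lambda$ and $1/\lambda$, gives
\[
\frac{F_n(y_n)|U(-z_n)|}{U(q_n)}\ge\Big(\frac{\delta q_n}{\lambda U(q_n)}\Big)^{1-1/\lambda}\longrightarrow\infty.
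\]
By Jensen's inequality and Assumption \ref{ass:gain}(ii),(iii), for large $n$
\begin{align*}
E[\bar u(q_n(Y_n-p))]&\le F_n(y_n)\,\bar u(-\lambda z_n)+\bar u\big(q_nE[(Y_n-p)^+]\big)\\
&\le-K^{-1}F_n(y_n)|U(-z_n)|+KU(q_n)<0.
\end{align*}
So \eqref{eq:sandwich} gives $p^n(q_n)-d^n<p$ for large $n$.
\end{proof}

\subsection{Optimal Quantities}

Here and in Section \ref{s:ldp}, $\tilde p^n=d^n+p_n$ is arbitrage free, $p_n\to p<0$, and $\hat q_n$ is any optimal quantity. For $|\eps|<1\wedge|p|$ and $q>0$ define
\begin{equation}\label{eq:LG}
L_n^\eps(q)=\sup_{t>0}U'(-qt)F_n(p-\eps-t)^{1+\eps},\qquad
G_n^\eps(q)=\sup_{t>0}U'(qt)F_n(p+\eps+t)^{1-\eps}.
\end{equation}
At $\eps=0$ these are the largest probability-weighted marginal utilities among losses and among gains. The first is non-decreasing in $q$ and the second is non-increasing. They cross at
\[
q_n^\eps=\sup\{q>0:L_n^\eps(q)\le G_n^\eps(q)\},\qquad\text{where }\sup\emptyset=0.
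\]

\begin{theorem}\label{thm:quant}
Let $C_+<C_1<\infty$, $C_-<C_2<\infty$ and $0<\eps<1\wedge|p|$. There is a constant $K$ such that for all large $n$
\[
\frac{q_n^{-\eps}}{C_1}-K\le\hat q_n\le C_2\,q_n^{\eps}+K.
\]
\end{theorem}

\begin{proof}
Put $\xi=Y_n-p_n$. For $q>0$ let
\[
N=E[U'(q\xi)],\qquad N^\pm=E[U'(q\xi)\xi^\pm].
\]
These are finite by Assumption \ref{ass:Y}, since $wU'(-w)\le|U(-2w)|$ for $w\ge0$. Choose $c_1\in(C_+,C_1)$ and $c_2\in(C_-,C_2)$. There is a $K_0\ge0$ with $\ce(z)\le c_1z^+-z^-/c_2+K_0$ for all $z$. By \eqref{eq:sandwich}, and because $U$ lies below its tangent at $q\xi$, for all $q,q'>0$ we have
\begin{equation}\label{eq:compare}
\begin{split}
f_n(q')-f_n(q)&\le E\big[U(c_1q'\xi^+-q'\xi^-/c_2+K_0)-U(q\xi)\big]\\
&\le(c_1q'-q)N^+-(q'/c_2-q)N^-+K_0N.
\end{split}
\end{equation}

(Estimates on marginal utility) Take $n$ so large that $|p_n-p|\le\eps/2$. We claim that there are $\delta_n\to0$, and a constant $K_M$ for each $M>0$, such that for all $q>0$
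\begin{align}
G_n^{-\eps}(q)&\le N,&E\big[U'(q\xi)(1+|\xi|);Y_n<p+\eps\big]&\le\delta_nL_n^{-\eps}(q),\label{eq:E1}\\
L_n^{\eps}(q)&\le\delta_nN^-,&E\big[U'(q\xi)(1+\xi^+);q\xi\ge-M\big]&\le K_MG_n^{\eps}(q).\label{eq:E2}
\end{align}
On $\{Y_n\le p-\eps+t\}$ we have $\xi\le t$, which gives the first part of \eqref{eq:E1}. On $\{Y_n<p+\eps\}$, take $t=p+\eps-Y_n\ge-\xi$ in \eqref{eq:LG}. This gives $U'(q\xi)\le L_n^{-\eps}(q)F_n(Y_n)^{\eps-1}$, and the second part follows from \eqref{eq:UI} and $F_n(p+\eps)\to0$.

On $\{Y_n\le p-\eps-t\}$ we have $\xi\le-t-\eps/2$. Hence $N^-\ge(\eps/2)U'(-qt)F_n(p-\eps-t)$, and so $L_n^\eps(q)\le(2/\eps)F_n(p)^\eps N^-$. This is the first part of \eqref{eq:E2}. On $\{Y_n>p+\eps\}$, take $t=Y_n-p-\eps\le\xi$ to get $U'(q\xi)\le G_n^\eps(q)F_n(Y_n)^{\eps-1}$. The event $\{Y_n\le p+\eps,\ q\xi\ge-M\}$ contributes at most $3U'(-M)F_n(p+\eps)$, and letting $t\downarrow0$ in \eqref{eq:LG} shows $F_n(p+\eps)\le G_n^\eps(q)$. With \eqref{eq:UI}, this proves the second part.

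(Positions below $q_n^{-\eps}$) Suppose that along a subsequence $q=q_n\to\infty$ and $q<q_n^{-\eps}$. Then $L_n^{-\eps}(q)\le G_n^{-\eps}(q)\le N$. We have $\xi\ge\eps/2$ on $\{Y_n\ge p+\eps\}$, so \eqref{eq:E1} yields $N^-=o(N)$ and $N^+\ge(\eps/2-o(1))N$. By \eqref{eq:compare},
\[
f_n(q/C_1)-f_n(q)\le-q(1-c_1/C_1)N^++qN^-+K_0N<0
\]
for large $n$. Since $f_n$ is concave, $\hat q_n>q/C_1$.

(Positions above $q_n^\eps$) Suppose instead that $q=q_n\to\infty$ and $q>q_n^\eps$. Then $G_n^\eps(q)<L_n^\eps(q)\le\delta_nN^-$. By \eqref{eq:E2}, $N^+=o(N^-)$, and $N\le o(N^-)+qN^-/M$ for every $M$. Hence $N=o(qN^-)$. By \eqref{eq:compare},
\[
f_n(C_2q)-f_n(q)\le c_1C_2\,qN^+-q(C_2/c_2-1)N^-+K_0N<0
\]
for large $n$. Therefore $\hat q_n<C_2q$.

(Conclusion) The subsequences above were arbitrary. So there is a $K_1$ such that, whenever $n,q\ge K_1$, the inequality $q<q_n^{-\eps}$ implies $\hat q_n>q/C_1$, and $q>q_n^\eps$ implies $\hat q_n<C_2q$. It only remains to check that $\hat q_n$ is bounded below. This follows from $0\le f_n(\hat q_n)\le\bar V(1)+\hat q_nE[\xi]$ and $E[\xi]\to|p|$.
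\end{proof}

\section{Explicit Limits Under an LDP}\label{s:ldp}

We now evaluate the bounds of Section \ref{s:main}. The proofs are in Appendix \ref{app:B}. We refer to \cite{DZ} for large deviations and to \cite{BGT} for regular variation. Throughout this section we make the following assumption, in which $I$ need not be convex.

\begin{assumption}\label{ass:ldp}
The sequence $Y_n$ satisfies an LDP with scaling $r_n\to\infty$ and a good rate function $I$ that vanishes only at $0$.
\end{assumption}

Write $h_n=-\log F_n$ and $J(y)=\inf_{z\le y}I(z)$.

\subsection{Large Claim Analysis}\label{ss:ldp-price}

In Sections \ref{ss:ldp-price} and \ref{ss:ldp-quant} we suppose that $\psi(z)=\log U'(-z)$ varies regularly with index $\rho\in(0,\infty)$. That is, $\psi(tz)/\psi(z)\to t^\rho$ as $z\to\infty$, for all $t>0$. Define
\begin{equation}\label{eq:m}
s_n=\Theta(r_n),\qquad m=\lim_{k\to\infty}\lim_{n\to\infty}\ \inf_{t\ge k}\frac{\Theta(h_n(-t))}{s_nt}\in[0,\infty].
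\end{equation}
We assume that the inner limit exists for each integer $k\ge1$. By a diagonal argument, every subsequence has a further subsequence along which this is so. Nothing is therefore lost in the description of limit points. For exponential tails, $\rho=1$ and $s_n\sim r_n/a$.

\begin{theorem}\label{thm:ldp-price}
Let $\Pi_n(q)=\inf_y\big(y+\Theta(h_n(y))/q\big)$. For every sequence $q_n\to\infty$ and every $\kappa>1$, all limit points of $p^n(q_n)-d^n$ lie between $\liminf\Pi_n(\kappa q_n)$ and $\limsup\Pi_n(q_n/\kappa)$. If $q_n/s_n\to\ell\in[0,\infty]$, then
\[
\lim_{n\to\infty}\big(p^n(q_n)-d^n\big)=
\begin{cases}
0,&0=\ell<m,\\
P(\ell):=\inf_{y\in\R}\big(y+I(y)^{1/\rho}/\ell\big)>-\infty,&0<\ell<m,\\
-\infty,&\ell>m.
\end{cases}
\]
\end{theorem}

\begin{remark}
For exponential utility, the interval left open in \cite[Proposition 4.5]{RS} is $[-\underline M,-M_*]$, where
\[
-\underline M=\sup\Big\{\ell:\limsup_n\frac1{r_n}\log E[e^{-\ell r_nY_n}]<\infty\Big\},\qquad -M_*=\sup\{\ell>0:P(\ell)>-\infty\}.
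\]
Chernoff's bound gives $m\ge-\underline M$, and the theorem gives $m\le-M_*$. So the interval is reduced to the point $m$. At that point $\ell$ need not determine the limit. If $0<m<\infty$, then by continuity of $p^n$ every value below $P(m)$ is the limit for some $q_n\sim ms_n$. The statements of \cite{RS} on bounded positions and on $\ell=\infty$ follow from the theorem, applied to $\pm B_n$, and the monotonicity of $p^n$.
\end{remark}

\subsection{Optimal Quantities and the Two Tails of the Utility}\label{ss:ldp-quant}

Suppose in addition that
\[
-\log U'(z)/\psi(z)\longrightarrow\gamma\in[0,\infty)\qquad\text{as }z\to\infty.
\]
For exponential tails, $\gamma=b/a$. Put $\phi(z)=(z^-)^\rho-\gamma(z^+)^\rho$, and for $\ell>0$ let
\[
\sL(\ell)=\sup_{y\le p}\big(\phi(\ell(y-p))-I(y)\big),\qquad
\sG(\ell)=\sup_{y\ge p}\big(\phi(\ell(y-p))-I(y)\big).
\]
Then $\sL$ is non-decreasing, $\sG$ is non-increasing, and $\phi(\ell|p|)\le\sG(\ell)\le0$. The two functions cross between
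\[
\ell_-=\sup\{\ell>0:\sL(\ell)<\sG(\ell)\}\qquad\text{and}\qquad\ell_+=\inf\{\ell>0:\sL(\ell)>\sG(\ell)\}.
\]

\begin{theorem}\label{thm:ldp-quant}
If $C_+<\infty$, then
\[
\frac{\ell_-\wedge m}{C_+}\le\liminf_{n\to\infty}\frac{\hat q_n}{s_n}\le\limsup_{n\to\infty}\frac{\hat q_n}{s_n}\le C_-(\ell_+\wedge m).
\]
Moreover, $\ell_->0$ if $m>0$, and $\ell_+<\infty$ if $I(y)<\infty$ for some $y<p$.
\end{theorem}

By Remark \ref{rem:exp}, this contains \cite[Proposition 4.8]{RS}. If $\gamma>0$, then $|\Theta|$ varies regularly at both ends, so $C_\pm=1$ in every case of Proposition \ref{prop:suff}. The theorem then gives the exact limit whenever $\ell_-=\ell_+$, and this is the typical situation.

\begin{proposition}\label{prop:unique}
We have $\ell_-=\ell_+$ if $\gamma=0$ or $I(p)=\infty$. Unless $\rho=1<\gamma$, we have $\ell_-=\ell_+$ for Lebesgue almost every $p<0$.
\end{proposition}

The exception is real, as Section \ref{ss:gauss} shows. Whenever $\ell_-<\ell_+$, no better statement than Theorem \ref{thm:ldp-quant} can be made in terms of $U$, $I$ and $m$.

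\begin{proposition}\label{prop:sharp}
Let $\ell_-<\ell<\ell_+\wedge m$. There are hedging errors satisfying Assumptions \ref{ass:Y} and \ref{ass:ldp}, with the same $r_n$, $I$ and $m$, for which $\hat q_n/s_n\to\ell$ when $Z_n\equiv1$ and $p_n\equiv p$.
\end{proposition}

\subsection{Power Tails}

When marginal utility behaves like a power, the large deviations scaling governs the logarithm of the position.

\begin{theorem}\label{thm:power}
Suppose that $U'(-z)=z^{\alpha+o(1)}$ and $U'(z)=z^{-\beta+o(1)}$ as $z\to\infty$, where $\alpha,\beta>0$. Put $\nu=\alpha+(\beta\wedge1)$.
\begin{enumerate}[(1)]
\item If $r_n^{-1}\log q_n\to\ell\in(0,\infty)$, then all limit points of $p^n(q_n)-d^n$ lie between $\inf\{y:I(y)\le\nu\ell\}$ and $\inf\{y:I(y)<\nu\ell\}$. These two numbers agree for all but countably many $\ell$.
\item If $C_+<\infty$ and $J$ is finite and continuous at $p$, then
\[
\lim_{n\to\infty}\frac1{r_n}\log\hat q_n=\frac{J(p)}{\alpha+\beta}.
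\]
\end{enumerate}
\end{theorem}

\section{Examples}\label{s:examples}

In Sections \ref{ss:gauss} and \ref{ss:poisson}, $U$ has exponential tails $(a,b)$ and $C_\pm=1$. The hedging errors are essentially those of \cite[Section 5]{RS}.

\subsection{Example: Gaussian Errors}\label{ss:gauss}

Let $Y_n\sim N(0,1/r_n)$. Then $I(y)=y^2/2$, and $m=\infty$ because $h_n(-t)\ge r_nt^2/2$.

\subsubsection*{The Limiting Price}
If $q_n/r_n\to l\in(0,\infty)$, then $p^n(q_n)-d^n\to-al/2$, whatever the value of $b$.

\subsubsection*{Optimal Quantities}
With $p_n\equiv p=-c$ we have
\[
\sL(\ell)=\tfrac12\big((\ell-c)^+\big)^2-\tfrac12c^2,\qquad\sG(\ell)=\tfrac12\big((c-\gamma\ell)^+\big)^2-\tfrac12c^2.
\]
If $b\le a$, then $\ell_\pm=2c/(1+\gamma)$, and so $\hat q_n/r_n\to2c/(a+b)$. If $b>a$, then $[\ell_-,\ell_+]=[c/\gamma,c]$, and the limit points of $\hat q_n/r_n$ lie in $[c/b,c/a]$.

In the second case take $Z_n\equiv1$ and restore the initial capital $x$, so that $f_n(q)=E[U(x+q(Y_n+c))]$. With the substitution $\zeta=r_n(Y_n+c)$, the derivative $f_n'(lr_n)$ is a positive multiple of
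\[
\int_\R\zeta\,U'(x+l\zeta)\,e^{c\zeta-\zeta^2/(2r_n)}\,d\zeta\longrightarrow\int_\R\zeta\,U'(x+l\zeta)\,e^{c\zeta}\,d\zeta,\qquad l\in(c/b,c/a).
\]
The convergence is dominated. The limit is strictly decreasing in $l$, and it vanishes exactly when
\[
x=\int_\R wU'(w)e^{cw/l}\,dw\Big/\int_\R U'(w)e^{cw/l}\,dw.
\]
Hence every $l\in(c/b,c/a)$ is the limit of $\hat q_n/r_n$ for some initial capital.

\subsubsection*{A Remote Loss}
Fix $m_0>0$. Let $Y_n$ equal $-n$ with probability $e^{-m_0nr_n}$, and otherwise be Gaussian as above. The rate function is unchanged, but now $m=-\underline M=m_0$ and $M_*=-\infty$. For exponential utility, the half-line $m_0<\ell<\infty$ is not covered by \cite[Proposition 4.5]{RS}. Our results give the limiting price $-\infty$ there, and $\hat q_n/r_n\to(c\wedge m_0)/a$.

\subsection{Example: Poisson and Bernoulli Errors}\label{ss:poisson}

Let $-Y_n$ be Poisson with mean $e^{-r_n}$, and let $p=-c\in(-1,0)$. By \cite[Proposition 5.2]{RS}, $I(-k)=k$ for $k=0,1,\dots$, and $I=\infty$ elsewhere. Since $kr_n\le h_n(-k)\le kr_n+\log k!+1$, we have $m=1$. Also $\sG(\ell)=-\gamma\ell c$, while $\sL(\ell)=\ell(1-c)-1$ for $\ell\le1$ and $\sL(\ell)=\infty$ for $\ell>1$. Therefore
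\[
\frac{\hat q_n}{r_n}\longrightarrow\frac1{\max\{a,\ (1-c)a+cb\}}.
\]
If instead $-Y_n$ is Bernoulli with mean $e^{-r_n}$, then $m=\infty$ and $\sL(\ell)=\ell(1-c)-1$ for all $\ell$. In that case
\begin{equation}\label{eq:bernoulli}
\frac{\hat q_n}{r_n}\longrightarrow\frac1{(1-c)a+cb}.
\end{equation}

\subsection{Example: Dependence on the Traded Assets}\label{ss:leverage}

The factor $C_+$ in Theorem \ref{thm:ldp-quant} cannot be replaced by $1$. Let $B_n=Y_n\sim N(0,1/r_n)$ and $p_n\equiv-1$, and let
\[
U(z)=2(1-e^{-z/2})\quad(z\le0),\qquad U(z)=2(\sqrt{1+z}-1)\quad(z\ge0).
\]
Here $a=1/2$ and $b=0$, so $\hat q_n/r_n\to4$ when $Z_n\equiv1$.

Now let both filtrations be trivial before $T$, and let $S_t=\sigma1_{\{t=T\}}$, where $\sigma$ equals $8$ or $-1$ with equal probability. Proposition \ref{prop:suff} gives $C_-=1$ and $C_+<\infty$. Holding $lr_n$ claims and $\delta r_n$ shares yields the wealth $W=r_n(\delta\sigma+l(Y_n+1))$. We have
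\[
\big|U(z)-2\sqrt{z^+}+2e^{-z/2}\big|\le2,\qquad E[e^{-W/2}]=E\big[e^{-r_n(\delta\sigma+l-l^2/4)/2}\big].
\]
The choice $(l,\delta)=(2,1)$ gives $E[U(W)]=(\sqrt{10}+1+o(1))\sqrt{r_n}$. On the other hand, suppose $l_n\to4$ and $E[U(W)]\ge0$. Then $e^{r_n(|\delta_n|-o(1))/2}\le K\sqrt{r_n(1+|\delta_n|)}$, which forces $\delta_n\to0$. Hence $E[U(W)]\le(4+o(1))\sqrt{r_n}$. Since $\sqrt{10}+1>4$, the number $4$ is not a limit point of $\hat q_n/r_n$, and so $\limsup\hat q_n/r_n<4$.

\section{General Semi-Martingale Markets}\label{s:general}

We now drop Assumptions \ref{ass:market}--\ref{ass:gain} and work in the setting of \cite{ARS}. Thus $S^n$ is a locally bounded semi-martingale, $\tm^n\neq\emptyset$, and $B_n$ has all exponential moments. For a utility with exponential tails and $b>0$, we have the duality formula
\begin{equation}\label{eq:dual}
f_n(q)=\inf_{\eta>0,\ \QQ\in\tm^n}\Big(E\big[V(\eta\,d\QQ/d\PP)\big]+\eta q\big(E^\QQ[B_n]-\tilde p^n\big)\Big).
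\end{equation}
For strategies with gains bounded below, and absolutely continuous measures, this is \cite[Theorem 3.15]{BFG}. There is no singular term because $S^n$ is locally bounded and $B_n$ has all exponential moments. Mixing with an element of $\tm^n$ shows that equivalent measures suffice, and weak duality extends the formula to $\mathcal A^n$.

Write $H(\QQ)$ for the entropy of $\QQ$ relative to $\PP$, and set
\[
g_n(\theta)=\inf_{\QQ\in\tm^n}\Big(\theta\big(E^\QQ[B_n]-\tilde p^n\big)+H(\QQ)\Big).
\]
An investor with utility $-e^{-az}$ who buys $q$ units attains the value $-e^{-g_n(aq)}$.

\begin{theorem}\label{thm:general}
Let $r_n\to\infty$. Suppose that $g_n(\theta r_n)/r_n$ converges on an open interval to a finite function $g$, which has a unique maximizer $\theta^*$ there. If $U$ has exponential tails $(a,a)$, then optimal quantities exist for large $n$, and $\hat q_n/r_n\to\theta^*/a$.
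\end{theorem}

The hypothesis on $g_n$ holds in the situation of \cite[Corollary 4.6]{ARS} when risk aversion is fixed and the minimal entropy is $o(r_n)$. The theorem then extends that result beyond exponential utility. By \eqref{eq:bernoulli}, where $\theta^*=1$, the conclusion fails for every utility with exponential tails and $b\ne a$.

\begin{proof}
Let $v(s)=e^{-s}(V(e^s)-U(\infty))=\int_0^\infty\Theta(s-t)e^{-t}\,dt$, and fix $\delta\in(0,1/2)$. Since $a\Theta(s)/s\to1$ as $|s|\to\infty$, we have $|av(s)-s|\le\delta|s|+K$. Put $Z=d\QQ/d\PP$ and $\eta=e^{-k}$. Then \eqref{eq:dual} reads
\[
a\big(U(\infty)-f_n(q)\big)=\sup_{k\in\R}e^{-k}\sup_{\QQ\in\tm^n}\Big(-aq\big(E^\QQ[B_n]-\tilde p^n\big)-aE^\QQ[v(\log Z-k)]\Big).
\]
As $E^\QQ[|\log Z|]\le H(\QQ)+1$, the inner supremum lies between the two numbers
\[
k\pm\delta|k|-A_\pm,\qquad A_\pm=(1\mp\delta)\,g_n\Big(\frac{aq}{1\mp\delta}\Big)\mp K.
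\]
The function $k\mapsto k\pm\delta|k|-A$ has slopes in $[1/2,3/2]$ and vanishes within distance $2\delta|A|$ of $A$. Hence
\[
\Big|\log\sup_ke^{-k}\big(k\pm\delta|k|-A\big)+A\Big|\le2\delta|A|+2.
\]
Let $n\to\infty$ and then $\delta\downarrow0$. The function $g$ is concave, hence continuous, and so
\[
-\frac1{r_n}\log\big(U(\infty)-f_n(\theta r_n/a)\big)\longrightarrow g(\theta).
\]
For small $\eps>0$ and large $n$, therefore, $f_n(\theta^*r_n/a)>f_n((\theta^*\pm\eps)r_n/a)$. The concavity of $f_n$ completes the proof.
\end{proof}

\begin{remark}
If $0<b<a$, exponential prices do not determine the limit of $\hat q_n/r_n$ in general markets. Let $Y_n\sim N(0,1/r_n)$ and an independent fair sign $\sigma$ both be revealed at $T$. Put $S_t=\sigma1_{\{t=T\}}$, $B_n=\sqrt2\,Y_n1_{\{\sigma=1\}}$ and $\tilde p^n=-c$. With $lr_n$ claims and $\delta r_n$ shares, the final wealth $W$ satisfies
\[
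E[e^{-\theta W}]=\tfrac12e^{-r_n(\theta(lc+\delta)-\theta^2l^2)}+\tfrac12e^{-r_n\theta(lc-\delta)}.
\]
The minimum over $\delta$ is $e^{-r_n(\theta lc-\theta^2l^2/2)}$. So all exponential prices agree exactly with those of the Gaussian error in Section \ref{ss:gauss}.

Now take $U(z)=-e^{-az}-e^{-bz}$. Its expectation is a sum of four exponentials. For $k>0$, some $\delta$ makes all four decay at rate at least $kr_n$ if and only if
\[
2lc\ge k/b+\max\{k/a+al^2,\ k/b+bl^2\}.
\]
For $l$ near $c/a$ it follows that
\[
-\frac1{r_n}\log\big(-f_n(lr_n)\big)\longrightarrow\min\Big\{\frac{ab}{a+b}(2lc-al^2),\ \frac b2(2lc-bl^2)\Big\}.
\]
At $l=c/a$ the first term has a strict maximum. It is also the smaller term there, because $2a^2<(2a-b)(a+b)$. By concavity $\hat q_n/r_n\to c/a$, whereas in Section \ref{ss:gauss} the limit is $2c/(a+b)$.
\end{remark}

\appendix

\section{Proofs From Section \ref{s:setup}}\label{app:A}

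\begin{proof}[Proof of Lemma \ref{lem:basic}]
Jensen's inequality gives $\bar V\ge V$, so $\bar u\ge U$. The inequality $\bar u<U(\infty)$ uses only Assumption \ref{ass:gain}(i), and it needs proof only when $U(\infty)=V(0)$ is finite. In that case $w(t)=(V(t)-V(0))/t$ is increasing, with $w(0+)=-\infty$ and $w(1)<0$. Since $V$ is superlinear and $\bar V(1)<\infty$, the $Z_n$ are uniformly integrable. Choose $k\ge1$ with $E[Z_n;Z_n\le k]\ge1/2$ for all $n$. For $\eta\le1/k$,
\[
\frac{\bar V(\eta)-V(0)}\eta=\sup_nE[Z_nw(\eta Z_n)]\le\tfrac12w(\eta k)+\bar V(1).
\]
The right side tends to $-\infty$ as $\eta\downarrow0$. Hence $\bar u(z)<V(0)$ for every $z$.

We use two facts from \cite[Lemma A.2 and the proof of Lemma A.4]{RS}, neither of which involves the utility or $Y_n$. First, if $R>0$ is $\mathcal H_T^n$-measurable with mean one, then $Z_nR$ is the density of a local martingale measure. This measure lies in $\tm^n$ when $R$ is bounded. Second, the wealth process that replicates $D_n$ is a martingale under every $\QQ\in\tm^n$.

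By the second fact, hedging $qD_n$ is admissible, and this gives the lower bound in \eqref{eq:sandwich}. For the upper bound, let $\Delta\in\mathcal A^n$ and $X=(\Delta\cdot S^n)_T+q(D_n-d^n)$. Then $Z_nX$ is integrable, and $E[Z_nRX]\le0$ for all bounded, positive, $\sigma(Y_n)$-measurable $R$. Thus $E[Z_nX\mid Y_n]\le0$. Fenchel's inequality and independence give
\[
E[U(z+qY_n+X)\mid Y_n]\le\bar V(\eta)+\eta(z+qY_n),\qquad\eta>0.
\]
The function $\bar V$ is finite and convex, hence continuous. Taking the infimum over rational $\eta$, and then expectations, proves \eqref{eq:sandwich}.

The set $\mathcal A^n$ is convex, so $u^n$ is jointly concave. By \eqref{eq:sandwich}, $u^n(\cdot,q)$ is finite and increases from $-\infty$ to $U(\infty)>u^n(0,0)$. Being concave, it takes the value $u^n(0,0)$ exactly once. So $p^n$ is well defined. The function $qp^n(q)$, set to $0$ at $q=0$, is concave, which gives continuity and monotonicity. Finally, for all $\eta_1,\eta_2>0$,
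\[
\bar u(z)\le\bar V(\eta_1)+\bar V(\eta_2)+\eta_1z^+-\eta_2z^-.
\]
If $\tilde p^n$ is arbitrage free, then taking $\eta_2/\eta_1$ large in \eqref{eq:sandwich} shows that $f_n(q)\to-\infty$ as $|q|\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
In case (a), $\bar u=U$. For the other cases, let $s\in\R$, $w=-\Theta(s)$ and $\lambda>0$, and put
\[
R_\lambda(s)=\sup_nE\Big[\int_1^{\lambda Z_n}\Theta(s+\log t)\,dt\Big].
\]
Then $\bar V(\lambda e^s)=V(e^s)+e^sR_\lambda(s)$ and $V(e^s)=U(w)-e^sw$. Therefore
\begin{equation}\label{eq:R}
\bar u\big((w-R_\lambda(s))/\lambda\big)\le U(w).
\end{equation}
In particular, if $R_1(s)=o(|\Theta(s)|)$ as $s\to\pm\infty$, then $C_\mp=1$. Since $E[Z_n]=1$, the integrand in $R_1(s)$ may be replaced by $\Theta(s+\log t)-\Theta(s)$.

(Case (b)) Here $\Theta(s)=s^+/a-s^-/b+o(|s|)$. Hence $V(\eta)\le K(1+\eta\log^+\eta)$, which gives (i). For each $\delta>0$ we have $|\Theta(s+\log t)-\Theta(s)|\le\delta|s|+K_\delta(1+|\log t|)$, and so
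\[
R_1(s)\le2\delta|s|+K_\delta\big(2+\sup_nE[Z_n\log Z_n]\big).
\]
Thus $C_\pm=1$. This implies (ii) and (iii).

(Case (c)) At $\eta=U'(z)$ we have $V(\eta)=U(z)-zU'(z)$ and $\eta V'(\eta)=-zU'(z)$. Reasonable asymptotic elasticity therefore gives $\eta|V'(\eta)|\le k(1+V(\eta))$ for some $k\ge2$. Integration yields the standard growth bound (compare \cite{S})
\[
1+V(t\eta)\le\max(t,1/t)^k\,(1+V(\eta)).
\]
Hence $\bar V\le K(1+V)$ with $K\ge1$, and $\bar u(z)\le K+KU(z/K)$. This proves (i) and (ii).

For (iii), let $z>0$, $M=-U(-z)$ and $\eta_0=M/z$. Note that $\eta_0\to\infty$ as $z\to\infty$. We have $U(y)\le y$ for all $y$, and $U(y)\le\eta_0y$ for $y\le-z$. It follows that $V(\eta)\le\eta z$ for $1\le\eta\le\eta_0$. Fix $\delta\in(0,1)$, and take $z$ so large that $\eta=\delta\eta_0\ge1$. Then
\[
V(\eta Z_n)\le
\begin{cases}
V(Z_n),&\eta Z_n<1,\\
\delta MZ_n,&1\le\eta Z_n\le\eta_0,\\
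(\delta Z_n)^k(1+M),&\eta Z_n>\eta_0.
\end{cases}
\]
Consequently $\bar u(-\lambda z)\le\bar V(1)+K\delta^2(1+M)-(\lambda-1)\delta M$, where $K$ does not depend on $\delta$. Choosing $\delta$ with $K\delta<\lambda-1$ proves (iii).

Now let $\Theta(s+1)/\Theta(s)$ stay away from $0$ and $\infty$ for $|s|\ge2$. By iteration and monotonicity, there is a $j>0$ with
\begin{equation}\label{eq:Theta}
|\Theta(s+\log t)|\le K\max(t,1/t)^j\,(1+|\Theta(s)|).
\end{equation}
Let $s\le0$. Use $\Theta(s+\log t)\le\Theta(\log t)\le Kt^j$ for $t\ge1$, and \eqref{eq:Theta} for $t<1$. This gives $R_\lambda(s)\le K\lambda^{j+1}+K\lambda^{-j}(1+w)$. For a fixed large $\lambda$, the right side is at most $w/2$ once $w$ is large. So \eqref{eq:R} gives $C_+\le2\lambda$.

Finally, let $\omega(t)=\sup_n\PP[Z_n\ge t]$ for $t\ge1$, and $\omega(t)=\sup_n\PP[Z_n\le t]$ for $t<1$. The function $\omega$ decays faster than any power at $0$ and at $\infty$, and
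\[
\frac{R_1(s)}{|\Theta(s)|}\le\int_0^\infty\Big|\frac{\Theta(s+\log t)}{\Theta(s)}-1\Big|\,\omega(t)\,dt.
\]
If $\Theta(s+1)/\Theta(s)\to1$ at one end, then by monotonicity the integrand tends to $0$ at that end. By \eqref{eq:Theta} the convergence is dominated.
\end{proof}

\section{Proofs From Section \ref{s:ldp}}\label{app:B}

Since $I$ is good, the infimum defining $J$ is attained, $J$ is right-continuous, and $J>0$ on $(-\infty,0)$. The two bounds of the LDP therefore give, also along subsequences,
\begin{equation}\label{eq:LD}
y_n\to y\ \Longrightarrow\ \liminf_n\frac{h_n(y_n)}{r_n}\ge J(y),\qquad
y'>y\ \Longrightarrow\ \limsup_n\frac{h_n(y')}{r_n}\le I(y).
\end{equation}
In the regularly varying case, $\Theta=\psi^{-1}$ has index $1/\rho$. So $\Theta(x_nr_n)/s_n\to x^{1/\rho}$ whenever $0\le x_n\to x\in[0,\infty]$. In the setting of Section \ref{ss:ldp-quant} we also have $r_n^{-1}\log U'(s_nz)\to\phi(z)$, locally uniformly by monotonicity. Lastly, \eqref{eq:m} has the following meaning.
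\begin{enumerate}[(T1)]
\item If $0<m'<m$, then for all large $k$ and $n$ we have $h_n(-t)\ge\psi(m's_nt)$ for every $t\ge k$.
\item If $m'>m$, then for each $k$ and all large $n$ we have $h_n(-t_n)\le\psi(m's_nt_n)$ for some $t_n\ge k$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:ldp-price}]
For $z\ge1$ we have $U'(1-z)\le|U(-z)|\le zU'(-z)$. Hence $\log|U(-z)|\sim\psi(z)$, and so $\Psi(e^s)\sim\Theta(s)$ as $s\to\infty$. It follows that, as $q\to\infty$ and uniformly in $h\ge0$,
\[
\lambda\Psi\big(U(q)e^{\lambda h}\big)=\big(\lambda^{1+1/\rho}+o(1)\big)\Theta(h)+o(q).
\]
Indeed, if $h\ge(\log q)^2$ then $\log U(q)=o(h)$, while for smaller $h$ both sides are $o(q)$. The first assertion now follows from Theorem \ref{thm:price}, with $\mu$ and $\lambda$ close to $1$.

Next we compute $\lim\Pi_n(q_n)$ when $q_n/s_n\to\ell$. If $m<m'<\ell$, then (T2) gives $\limsup\Pi_n(q_n)\le-k(1-m'/\ell)$ for every $k$. So the limit is $-\infty$.

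Let $\ell<m'<m$, and write $A_n(y)=y+\Theta(h_n(y))/q_n$. By (T1) there is a $k$ such that, for large $n$, $A_n\ge0$ outside $[-k,0]$. Hence $\Pi_n(q_n)\ge-k$. Also $A_n(y)\to y$ for $y>0$, so $\limsup\Pi_n(q_n)\le0$. If $\ell=0$, then $A_n(y_n)\to\infty$ whenever $y_n\to y<0$, and the limit is $0$. If $\ell>0$ and $y_n\to y\in[-k,0]$, then \eqref{eq:LD} gives
\[
\liminf_nA_n(y_n)\ge y+J(y)^{1/\rho}/\ell\ge P(\ell).
\]
It also gives $\limsup A_n(y')\le y'+I(y)^{1/\rho}/\ell$ for all $y'>y$. Since $P(\ell)\le0$, compactness of $[-k,0]$ yields $\Pi_n(q_n)\to P(\ell)\ge-k$.

On $(0,m)$ the function $P$ is finite, and it is concave in $1/\ell$, so it is continuous. Apply the above to $\kappa q_n$ and $q_n/\kappa$, and let $\kappa\downarrow1$.
\end{proof}

In the next lemma, $\varlimsup$ stands for $\limsup_{\eps\downarrow0}\limsup_{n\to\infty}$, and $\varliminf$ for the corresponding lower limit.

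\begin{lemma}\label{lem:LG}
In the setting of Section \ref{ss:ldp-quant}, let $\ell>0$, and evaluate the functions \eqref{eq:LG} at $q=\ell s_n$.
\begin{enumerate}[(a)]
\item $\varliminf r_n^{-1}\log G_n^{-\eps}\ge\sG(\ell)$, and $\varliminf r_n^{-1}\log L_n^{\eps}\ge\phi(\ell(y-p))-I(y)$ for every $y<p$.
\item $\varlimsup r_n^{-1}\log G_n^{\eps}\le\max\{\sG(\ell),-J(p)\}$.
\item If $\ell<m$, then $\varlimsup r_n^{-1}\log L_n^{-\eps}\le\sL(\ell)$.
\item If $\ell>m$ and $\eps>0$ is small, then $L_n^\eps>1$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y\ge p$, take $t=y-p+2\eps$ in $G_n^{-\eps}$. For $y<p$, take $t=p-y-2\eps$ in $L_n^\eps$. In both cases \eqref{eq:LD} bounds the lower limit in $n$ from below by $\phi(\ell(y-p+2\eps))-(1+\eps)I(y)$.

(b) The terms with $t\ge|p|$ contribute at most $\phi(\ell|p|)\le\sG(\ell)$. By compactness and \eqref{eq:LD}, the others contribute at most $\sup_{t\ge0}(\phi(\ell t)-J(p+t))$. Write $J(p+t)=I(y)$ with $y\le p+t$. Then $\phi(\ell t)-I(y)$ is at most $-J(p)$ if $y\le p$, and at most $\sG(\ell)$ if $y>p$.

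(c) Take $m'\in(\ell,m)$ and $k$ as in (T1). By regular variation there is a $\delta>0$, independent of $k$, such that $\psi(\ell s_nt)\le(1-2\delta)\psi(m's_nt)$ for all $t\ge k$ and large $n$. For such $t$ and for $\eps<\delta\wedge|p|$,
\[
\psi(\ell s_nt)-(1-\eps)h_n(p+\eps-t)\le-\delta\psi(m's_nk).
\]
So these terms contribute at most $-\delta(m'k)^\rho$. By compactness and \eqref{eq:LD}, the terms with $t\le k$ contribute at most $\sup_{t\ge0}(\phi(-\ell t)-J(p-t))\le\sL(\ell)$. Now let $k\to\infty$.

(d) Take $m<m'<m''<\ell$, and take $t_n$ from (T2). If $k$ is large, then $t=t_n+p-\eps$ satisfies $\ell t\ge m''t_n$. Hence
\[
\log L_n^\eps\ge\psi(m''s_nt_n)-(1+\eps)\psi(m's_nt_n).
\]
This is positive for large $n$ when $1+\eps<(m''/m')^\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp-quant}]
If $0<\ell<\ell_-\wedge m$, then $\sL(\ell)<\sG(\ell)$. By Lemma \ref{lem:LG}(a),(c), $q_n^{-\eps}\ge\ell s_n$ for some $\eps>0$ and all large $n$. If $\ell>m$, then Lemma \ref{lem:LG}(d) and $G_n^\eps\le1$ give $q_n^\eps\le\ell s_n$.

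Let $\ell>\ell_+$. Then $\sL(\ell)>\sG(\ell)>-\infty$, so $J(p)$ is finite and equals $I(y_0)$ for some $y_0\le p$. We claim that $\sL(\ell)>-J(p)$. If $y_0<p$, this follows by taking $y=y_0$ in $\sL$. If $y_0=p$, it follows from $\sG(\ell)\ge-I(p)$. Thus $\sL(\ell)>\max\{\sG(\ell),-J(p)\}\ge-I(p)$, and the supremum defining $\sL(\ell)$ may be restricted to $y<p$. By Lemma \ref{lem:LG}(a),(b), we again have $q_n^\eps\le\ell s_n$ for some $\eps>0$ and all large $n$. The displayed bounds now follow from Theorem \ref{thm:quant}.

If $0<\ell_0<m$, then $P(\ell_0)>-\infty$, so $I(y)\ge\big(\ell_0(P(\ell_0)-y)^+\big)^\rho$ for all $y$. Hence $\sL(\ell)\to-J(p)<0$ as $\ell\downarrow0$, while $\sG(\ell)\to0$. Therefore $\ell_->0$. If $I(y)<\infty$ for some $y<p$, then $\sL(\ell)\to\infty$ as $\ell\to\infty$, and so $\ell_+<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
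Suppose $\ell_-<\ell_+$. On $(\ell_-,\ell_+)$ the functions $\sL$ and $\sG$ are equal, and hence constant. Take $\ell<\ell'$ in this interval. If $\gamma=0$, the constant is $0$. But $\sL(\ell')=0$ implies $\sL(\ell)\le-(1-(\ell/\ell')^\rho)J(p)<0$, a contradiction. So $\gamma>0$. The supremum defining $\sG(\ell')$ is attained. It cannot be attained at a point $y>p$, since then $\sG(\ell)>\sG(\ell')$. The constant is therefore $-I(p)$, and $I(p)<\infty$. This proves the first assertion.

It also shows that $I(y)\ge I(p)+\phi(\ell(y-p))$ for all $y$. The right side is non-increasing in $y$. Hence $J(p)=I(p)$, and
\begin{equation}\label{eq:kink}
J(p-t)\ge J(p)+(\ell t)^\rho,\qquad J(p+t)\ge J(p)-\gamma(\ell t)^\rho\qquad(t>0,\ \ell_-<\ell<\ell_+).
\end{equation}
The monotone function $J$ has a finite derivative at almost every point where it is finite. At such a point \eqref{eq:kink} is impossible if $\rho<1$. If $\rho=1$, it gives $\ell_+\le-J'(p)\le\gamma\ell_-$, and so $\gamma>1$.

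Let $\rho>1$. By \eqref{eq:kink}, the exceptional $p$ are covered by countably many sets $E_k$ such that
\[
(p'-p)^\rho/k\le J(p)-J(p')\le k(p'-p)^\rho\qquad\text{for all }p<p'\text{ in }E_k.
\]
Suppose that some $E_k$ has positive outer measure, and let $j\ge3$. By the Lebesgue density theorem there is an interval, of some length $t$, each of whose $j$ equal open subintervals meets $E_k$. Choose a point of $E_k$ in each, and add up the increments of $J$. This gives $(t/3)^\rho/k\le jk(2t/j)^\rho$, which is false for large $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Choose $\ell_-<\ell_1<\ell<\ell_2<\ell_+\wedge m$. Put $\xi=Y_n-p$ and
\[
A_n=E[U'(\ell_2s_n\xi)\xi^-]+E[U'(\ell_1s_n\xi)\xi^+].
\]
Then $A_n\ge E[U'(\ell's_n\xi)|\xi|]$ for all $\ell'\in[\ell_1,\ell_2]$. The previous proof shows that $\sL=\sG=-I(p)=-J(p)$ on $(\ell_-,\ell_+)$. By \eqref{eq:E1}, \eqref{eq:E2} and Lemma \ref{lem:LG}(b),(c), we obtain $\limsup r_n^{-1}\log A_n\le-I(p)$.

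Let $w_n=s_n^2\max\{A_n,e^{-r_nI(p)}\}$. Since $\log s_n=o(r_n)$, we have $r_n^{-1}\log w_n\to-I(p)<0$. Define $\theta\in(0,1)$ by $\theta U'(\ell)=(1-\theta)U'(-\ell)$. For large $n$, give $Y_n'$ the law
\[
(1-w_n)\operatorname{Law}(Y_n)+w_n\big(\theta\,\delta_{p+1/s_n}+(1-\theta)\,\delta_{p-1/s_n}\big).
\]
The added atoms converge to $p$ and their mass decays at rate $I(p)$. So Assumption \ref{ass:Y}, the LDP and $m$ are unchanged. When $Z_n\equiv1$ we have $f_n(q)=E[U(q(Y_n'-p))]$, and for $\ell'\in[\ell_1,\ell_2]$
\[
f_n'(\ell's_n)=\frac{w_n}{s_n}\big(\theta U'(\ell')-(1-\theta)U'(-\ell')+o(1)\big).
\]
For large $n$ this is positive if $\ell'<\ell$ and negative if $\ell'>\ell$. Hence $\hat q_n/s_n\to\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Integration gives $\Psi(v)=v^{1/(1+\alpha)+o(1)}$ and $U(q)=q^{(1-\beta)^++o(1)}$ at infinity. Note that $\nu+(1-\beta)^+=1+\alpha$. By Assumption \ref{ass:Y} and Markov's inequality,
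\begin{equation}\label{eq:markov}
\sup_n\sup_{t\ge0}\,(1+t)^kF_n(-t)<\infty\qquad\text{for every }k.
\end{equation}

(1) Let $I(y)<\nu\ell$ and $y'>y$. Choose $\lambda>1$ with $\lambda I(y)<\nu\ell$. By \eqref{eq:LD}, $\Psi(U(q_n)F_n(y')^{-\lambda})/q_n\to0$. Hence $\limsup\pi_n^\lambda(q_n)\le y'$.

Now let $y_0<\inf\{y:I(y)\le\nu\ell\}$, so that $y_0<0$ and $J(y_0)>\nu\ell$. Choose $0<\mu'<\mu<1$ and $\alpha'>\alpha$ with $\mu'J(y_0)+(1-\beta)^+\ell>(1+\alpha')\ell$. By \eqref{eq:markov} and \eqref{eq:LD}, for large $n$ and all $y\le y_0$,
\[
U(q_n)F_n(y)^{-\mu}\ge K^{-1}U(q_n)F_n(y_0)^{-\mu'}|y|^{1+\alpha'}\ge(q_n|y|/\mu)^{1+\alpha'}.
\]
We have $\Psi(w^{1+\alpha'})\ge w$ for large $w$. So the terms with $y\le y_0$ in $\pi_n^\mu(q_n)$ are non-negative, and $\pi_n^\mu(q_n)\ge y_0$. Theorem \ref{thm:price} gives the two bounds. They can differ only at the jumps of a monotone function of $\ell$.

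(2) Let $q=e^{\ell r_n}$ with $\ell>0$. Suppose first that $(\alpha+\beta)\ell<J(p)$. Taking $t=2|p|$ gives $\liminf r_n^{-1}\log G_n^{-\eps}(q)\ge-\beta\ell$. For small $\eps$ we also have
\[
U'(-qt)\le K\big(q(1+t)\big)^{\alpha+\eps},\qquad F_n(p+\eps-t)^{1-\eps}\le F_n(p+\eps)^{1-2\eps}F_n(-t)^\eps.
\]
With \eqref{eq:markov}, these give
\[
\limsup_nr_n^{-1}\log L_n^{-\eps}(q)\le(\alpha+\eps)\ell-(1-2\eps)J(p+\eps)<-\beta\ell
\]
for small $\eps$. Thus $q_n^{-\eps}\ge q$ for large $n$.

Suppose next that $(\alpha+\beta)\ell>J(p)$. By continuity of $J$ at $p$, there is a $y<p$ with $\alpha\ell-I(y)>\max\{-\beta\ell,-J(p)\}$. Take $t=p-y-2\eps$ in $L_n^\eps$, and split the supremum in $G_n^\eps$ at $t=\eps$. This gives
\begin{align*}
\liminf_nr_n^{-1}\log L_n^\eps(q)&\ge\alpha\ell-(1+\eps)I(y),\\
\limsup_nr_n^{-1}\log G_n^\eps(q)&\le\max\{-\beta\ell,\ -(1-\eps)J(p+2\eps)\}.
\end{align*}
Thus $q_n^\eps\le q$ for small $\eps$ and large $n$. Theorem \ref{thm:quant} completes the proof.
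\end{proof}

\end{document}
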